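\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Exact Jamming Threshold in the Scalar Arching Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A column of grains driven by a piston may keep sliding or end up jammed. In the Scalar
Arching Model of Claudin and Bouchaud, this transition has been observed numerically and
interpreted by a mean-field argument, but its position has not been calculated. We prove
that in a wide and tall silo of aspect ratio $b$, the critical jamming ability of the walls
obeys $b\,\alpha_c\to\ln 2$, for every non-zero level of mechanical noise and every slip
threshold $0<R_c<1$. The limiting order parameters are found in closed form. Two
properties of the stress paths are responsible, and we prove both: they merge into a single
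arch within a height of the order of the silo width, and in a wide silo any noise, however
weak, displaces this arch. We also establish the transition and its mean-field exponents in
finite silos.
\end{abstract}

\newpage

A granular column pushed from below through a spring often rises in jerks: the force builds
up while the grains are at rest, and drops when they give way \cite{Kolb,Ovarlez}. Claudin and
Bouchaud related this behaviour to the arches which lead the force to the walls. They
described it \cite{CBproc,CB98} with their Scalar Arching Model ({\sc sam}) \cite{CB97},
obtained by adding a slip rule to the $q$-model of \cite{Liu,Copper}. Their simulations show
a sliding and a jammed phase, separated by a line $\alpha_c(p)$, where $\alpha$ is the ability
of the walls to anchor an arch and $p$ is the mechanical noise. They measured random walk
exponents on this line, and explained them by a two-state Markov approximation whose
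transition probabilities come from the simulation. To our knowledge the problem has remained
there: the line has not been calculated, and it is not known whether it survives in a large
silo. The arches resemble the particles of ballistic reaction models, some of which are
solvable \cite{EF,BEK}. In those solutions, however, the outcome of a collision does not depend
on the history of the particles, whereas here it is decided by the loads they have gathered.
We show in this paper that the threshold of a large silo can nevertheless be obtained exactly.
It is fixed by the aspect ratio alone, and the noise drops out.

We begin with the rules of the model. The grains are the sites $(i,n)$ with $0\le i\le 2L$,
$0\le n<H$ and $i+n$ even. (Forces never couple the two parity classes, and we keep one of
them.) The aspect ratio $b=H/2L$ is a positive integer. Each grain has a number $q$, uniform
in $(0,1)$. Each wall grain ($i=0$ or $2L$) also has a mark, which is `anchoring' with
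probability $\alpha\in(0,1)$. All these random numbers are independent, and we call their
collection a packing. The piston loads the bottom grains equally. Since the rules are
homogeneous in the force, we take this load to be $1$. An interior bottom grain sends the
fraction $q$ of it to the right and the rest to the left. Any other interior grain receives
loads $M$ and $m$ from its lower left and lower right neighbours, sends
\begin{equation}\label{Phi}
\Phi(M,m,q)=
\begin{cases}
M+m & \text{if } M\ge\kappa m,\\
0 & \text{if } m\ge\kappa M,\\
q\,(M+m) & \text{otherwise,}
\end{cases}
\qquad\quad \kappa=\frac{1+R_c}{1-R_c},
\end{equation}
to its upper right neighbour, and sends the remainder to its upper left one. This is the slip
rule of \cite{CB97}, and we assume $0<R_c<1$ throughout. An anchoring grain gives its whole
load to the wall. Any other wall grain returns the fraction $q$ to the interior. We call $J$ the
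set of packings in which no load leaves the top row, and $p_s=1-P(J)$ the probability that a
fresh packing slips. The pushing force $F$ starts from $0$ and evolves as in
\cite{CBproc,CB98}:\\
$\bullet$ if the packing is in $J$ (stick), both $F$ and the time $t$ increase by one unit, and
each random number is drawn anew with probability $p\in(0,1]$, independently of the others;\\
$\bullet$ otherwise (slip), $F$ becomes $\max(F-1,0)$, the time does not advance, and the whole
packing is drawn anew.

These rules have a simple geometrical content. The bonds between grains form $2L$ zigzag
lines, or {\it lanes}, which run at $45^\circ$ and bounce on the walls. Each lane contains
exactly $b$ wall grains, and each wall grain belongs to one lane. We call a loaded lane an
{\it arch}. By (\ref{Phi}), an arch which meets an empty lane goes straight on, and an empty
lane is never reloaded. When two arches collide, either the heavier one absorbs the other (a
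{\it merger}), or both go on with reshared loads (a {\it crossing}). Let us scan the grains row
by row, from left to right. The number of arches starts from $2L$ and drops by at most one at
each grain. If it reaches one, we call $W$ the lane of this {\it last arch}, and $B$ the number
of wall grains of $W$ which remain to be scanned. Otherwise $W$ is undefined and $B=0$.

The phases are characterized by the slope $s=\lim F(t)/t$ and by the duration $\tau$ of an
excursion of $F$ away from $0$. Let $T\ge0$ be the number of stick steps which follow a
complete renewal of the packing, with mean $\mu$ and variance $\sigma^2$. Our first result
concerns a silo of any fixed size.

\medskip\noindent
{\bf (A)} {\it The system is jammed for $\mu>1$, sliding for $\mu<1$ and critical for $\mu=1$.
In these three cases one has, respectively,
\begin{equation}\label{laws}
s=1-\frac1\mu,\qquad
\la\tau\ra=\frac{p_s}{1-p_s}\,\frac{\mu}{1-\mu},\qquad
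P(\tau>t)\sim\frac{p_s}{1-p_s}\sqrt{\frac{2}{\pi\sigma^2 t}}\,.
\end{equation}
If $p_s<1/2$, the system is jammed for all $p$. If $p_s>1/2$, there is a unique critical noise
$p_c(\alpha)\in(0,1)$, analytic in $\alpha$, with jamming below it and sliding above it. At
this point $s$ and $1/\la\tau\ra$ vanish linearly in $p$. They also vanish linearly in $\alpha$,
except possibly at isolated values of $\alpha$.}
\medskip

\noindent
The main result locates the transition.

\medskip\noindent
{\bf (B)} {\it There is a constant $C$, depending only on $R_c$, such that for all $L$, $b$ and
$p$ the system is jammed when
\begin{equation}\label{upper}
\alpha\ge\frac{\ln2}{b}+\frac{C}{b^2}\,.
\end{equation}
For $p>0$ and $\varepsilon>0$ there is a width $L_0(p,\varepsilon,R_c)$ such that, for all
$L\ge L_0$ and all $b$, the system is sliding when
\begin{equation}\label{lower}
(1-\alpha)^b\ge\tfrac12+\varepsilon .
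\end{equation}
Hence, at fixed $p>0$, if $L$ and $b$ tend to infinity in any manner, every critical value
$\alpha_c$ satisfies
\begin{equation}\label{main}
b\,\alpha_c\longrightarrow\ln 2 .
\end{equation}
If in this limit $b\alpha\to x\in(0,\infty)$, then $P(T\ge k)\to(1-e^{-x})^k$ for all $k$, and
\begin{equation}\label{limits}
s\to\frac{e^x-2}{e^x-1}\quad(x>\ln2),\qquad
\la\tau\ra\to\frac1{2-e^x}\quad(x<\ln2).
\end{equation}}

\noindent
It follows from two properties of the static problem. The first says that the arches collapse
into one within a height of order $L$, however many there are to start with. The second is a
precise form of the `fragility' of the stress paths, which was seen numerically under small
changes of $R_c$ in \cite{CB97,CBproc}.

\medskip\noindent
{\bf (C)} {\it There is a constant $C_0\ge1$, depending only on $R_c$, such that
$\la b-B\ra\le C_0$ for all $L$, $b$ and $\alpha$.}

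\medskip\noindent
{\bf (D)} {\it Fix $p>0$. Take a fresh packing, and a copy of it in which each random number is
drawn anew with some probability $p'\ge p$. The probability that both have a last arch, and on
the same lane, is at most $\eta_L$, where $\eta_L$ depends only on $L$, $p$ and $R_c$ and
tends to $0$ as $L\to\infty$.}
\medskip

We first prove (A). Note that $0<p_s<1$, since a packing slips if no wall grain is anchoring and
sticks if all are. The evolution splits into independent cycles, each made of $T$ stick steps
and one slip. To control $T$ we use the Efron--Stein decomposition $f=\sum_S f_S$ of a function
of the packing \cite{ODonnell}. Here $S$ runs over the sets of random numbers, and $f_S$
depends only on those in $S$ and has zero mean with respect to each of them. The terms are
orthogonal, and one step of noise acts as
\begin{equation}\label{K}
K_pf=\sum_S(1-p)^{|S|}f_S .
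\end{equation}
With $Q=\one_JK_p\one_J$, we have $P(T\ge k)=\la\one_J\,Q^{k-1}\one_J\ra$ for $k\ge1$. If $f$
vanishes outside $J$, then (\ref{K}) and the Schwarz inequality give
\[
\la f\ra^2\le\la fQf\ra\le(1-p)\la f^2\ra+p\la f\ra^2\le(1-pp_s)\la f^2\ra .
\]
Hence $P(T\ge k)/(1-p_s)$ is the moment of order $k-1$ of a probability measure on
$[0,1-pp_s]$, whose mean is at least $1-p_s$. By Jensen's inequality,
\begin{equation}\label{tail}
(1-p_s)^k\le P(T\ge k)\le(1-pp_s)^{k-1}.
\end{equation}
The two-state approximation of \cite{CB98} amounts to replacing this measure by a point mass.
Its criterion $q_s=1-p_s$ is the same as $\mu=1$, provided that the probability $q_s$ of
unsticking is defined as $1/\la T\,|\,T\ge1\ra$.

Over one cycle, $F$ becomes $\max(F+T-1,0)$. This is the classical recursion for the length of
a queue \cite{Kendall}. For $\mu>1$, the law of large numbers gives $s=(\mu-1)/\mu$. For
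$\mu\le1$, let $\psi(z)=\la z^T\ra$. The number of cycles needed to lower $F$ by one unit is
finite, and its generating function $z(y)$ solves $z=y\psi(z)$. An excursion starts with a cycle
conditioned on $T\ge1$, after which $F=T-1$. It contains as many stick steps as slips, so that
$\tau$ equals its number of cycles. Therefore
\[
\la y^\tau\ra=\frac{y\,[\psi(z)-p_s]}{(1-p_s)\,z},\qquad\text{that is}\qquad
1-\la y^\tau\ra=\frac{p_s}{1-p_s}\,\frac{y-z}{z}\,.
\]
As $y\to1$, one has $1-z\sim(1-y)/(1-\mu)$ if $\mu<1$, which gives $\la\tau\ra$. If $\mu=1$, then
$1-z\sim\sqrt{2(1-y)}/\sigma$. A monotone sequence whose generating function behaves as
$c\,(1-y)^{-1/2}$ is asymptotic to $c/\sqrt{\pi t}$ \cite{Feller}. Applied to $P(\tau>t)$, this
completes the proof of (\ref{laws}).

It remains to see how $\mu$ crosses $1$. Let $\cal N$ be the total number of random numbers. On
bounded functions of the $q$'s and of the marks, $Q$ is a polynomial in $\alpha$ and $p$, with
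sup norm at most $1-p^{\cal N}p_s<1$. So $\mu=\la\phi\ra$, with $\phi=(1-Q)^{-1}\one_J$, is
analytic in $(\alpha,p)$. For $p<1$,
\[
\frac{\partial\mu}{\partial p}=\Big\la\phi\,\frac{\partial K_p}{\partial p}\,\phi\Big\ra
=-\sum_{S\ne\emptyset}|S|\,(1-p)^{|S|-1}\la\phi_S^2\ra<0,
\]
because $\phi$ is at least $1$ on $J$ and vanishes elsewhere. At $p=1$ we have
$\mu=(1-p_s)/p_s$, while $\mu\ge(1-p_s)/[1-(1-p)^{\cal N}]$ diverges as $p\to0$. This gives the
statements on $p_c$ and the linear laws in $p$. On the critical line,
$\partial_\alpha\mu=-p_c'(\alpha)\,\partial_p\mu$. Now $p_s$ is a polynomial in $\alpha$ which
vanishes at $\alpha=1$, so each maximal interval where $p_s>1/2$ has a right end $\alpha_1$
where $p_s=1/2$. If $p_c$ were equal to a constant $p_0<1$ on this interval, we would have
$1=\mu(\alpha_1,p_0)>\mu(\alpha_1,1)=1$. The zeros of the analytic function $p_c'$ are thus
isolated, and (A) is proved.

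Let us next deduce (B) from (C) and (D). A lone arch can only disappear at an anchoring grain,
and its $B$ remaining marks are still unexamined when $W$ and $B$ become known. Thus
$p_s=\la(1-\alpha)^B\ra$. Since $(1-\beta)^B-(1-\beta)^b\le\beta\,(b-B)$, property (C) gives
\begin{equation}\label{ps}
(1-\alpha)^b\le p_s\le(1-\beta)^b+C_0\beta\qquad\text{for all }0\le\beta\le\alpha .
\end{equation}
Take $\beta=(\ln2+y)/b$ with $y=8C_0/b$. If $y\le1$, then
$(1-\beta)^b\le\frac12e^{-y}\le\frac12-2C_0/b$, while $C_0\beta<2C_0/b$. So $p_s<1/2$ for all
$\alpha\ge\beta$, and the system is jammed. This proves the first claim of (B) with $C=64C_0^2$,
since for $y>1$ no $\alpha<1$ satisfies (\ref{upper}).

For the second claim, put $\rho=1-(1-\alpha)^b$. Consider $k$ packings, the first one fresh and
each of the others obtained from its predecessor by one step of noise. The probability that all
are in $J$ is $P(T\ge k)$. Different grains have independent histories, and we scan the $k$
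packings together, grain by grain. Set $X_j=1$ once packing $j$ has no arch left. Before that,
set $X_j=1-(1-\alpha)^{b-t_j}$, where $t_j$ counts the reflections made so far by its last arch
while alone. The variable $X_j$ changes only at a wall grain reached by a lone arch of packing
$j$. This situation is known before the grain is examined, and the conditional mean of the change
is zero. Stop the scan just before the first grain where it occurs in two packings at once. Up to
then, $\prod_jX_j$ is a martingale with values in $[0,1]$, starting from $\rho^k$. It ends at $1$
if all the packings are in $J$ and the scan was not stopped. Stopping requires two packings with
the same $W$, so (D) gives
\begin{equation}\label{indep}
P(T\ge k)\le\rho^k+k^2\eta_L .
\end{equation}
We use (\ref{indep}) for $k\le k_0$ and (\ref{tail}) for $k>k_0$. Under condition (\ref{lower})
we have $p_s\ge1/2$, whence
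\[
\mu\le\frac{1-2\varepsilon}{1+2\varepsilon}+k_0^3\,\eta_L+\frac2p\Big(1-\frac p2\Big)^{k_0}.
\]
Choosing first $k_0$ and then $L$ large makes this smaller than $1$, independently of $b$ and
$\alpha$. This proves the second claim, and (\ref{main}) follows. Finally, if $b\alpha\to x$, both
$\rho$ and $1-p_s$ tend to $1-e^{-x}$, by (\ref{ps}). Equations (\ref{tail}) and (\ref{indep})
then give the limiting law of $T$, together with a uniform exponential bound on its tail. Hence
$\mu\to e^x-1$, and (\ref{laws}) yields (\ref{limits}).

We now turn to the collapse of the arches, property (C). Continue the silo upwards
indefinitely. The lane issued from the lower left corner cuts it into a bottom piece and a
sequence of triangles, which rest alternately on the left and on the right wall. Number the lanes
$1,\dots,2L$ in the order in which they touch the left wall above the corner. The $r$-th triangle
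consists of the grains $[j,l]$, $1\le j\le l\le2L$, at height $2L(r-1)+j+l$ and at distance $l-j$
from its wall. Lane $l$ comes in through $[1,l],\dots,[l-1,l]$, touches the wall at $[l,l]$, goes
out through $[l,l+1],\dots,[l,2L]$, and enters the next triangle. Let $D$ be the index of the
first triangle which at most one arch leaves. At most one arch is present above the row
$2L(D+1)$, so that $b-B\le D+2$. We must bound $\la D\ra$.

Discard the empty lanes, and call $m_1,\dots,m_N$ the loads which enter a triangle. They are
independent of its random numbers, and we regard them as given. The triangle can be computed by
admitting the arches one at a time. Each meets the outgoing arches in the order of their labels
and then, if it survives, the wall. The outgoing arch of lowest label, which a newcomer meets
first, will be called the {\it front}. We say that arch $k$ {\it clears} the triangle if it
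absorbs all the outgoing arches (there may be none) and is then anchored. Given the marks, this
is decided before arch $k$ enters. If it does not clear the triangle, its first encounter other
than a merger won by itself is a crossing, a lost merger or a reflection. In all three cases it
leaves a front of load at least $Um_k$, where $U$ is uniform in $(0,1)$ and independent of the
past.

Put $\theta=\kappa^{-1/2}$, and choose a number $A$ and an integer $n_1$ such that
\[
1+\frac1A<\theta\kappa,\qquad A\ge\frac{2\kappa}\theta,\qquad
\Big(1+\frac\theta\kappa\Big)^{n_1}\ge\frac{2\kappa}\theta\,.
\]
Let $\gamma=\theta^{1/(n_1+1)}$ and $c_1=(1-\gamma)^{n_1+1}$. Suppose that a label $k$ satisfies
\begin{equation}\label{good}
m_l\le m_k+\frac{G_{l-1}}A\quad\text{for all }l>k,\qquad\text{where }G_l=m_k+\dots+m_l .
\end{equation}
The basic estimate is the following. {\it Given the marks, and given that arch $k$ does not clear
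the triangle, there is a probability at least $c_1$ that the front it leaves is never absorbed,
lets at most $n_1$ later arches through, and exits with a load at least $\theta G_N$.}

To see this, require that $U$, and the fractions kept by this front at its next $n_1$ crossings
(if they occur), all exceed $\gamma$. This has probability at least $c_1$. As long as the front
has made at most $n_1$ crossings, its load is then at least $\theta G_{l-1}$ when arch $l$
arrives. Since $m_l\le(1+1/A)G_{l-1}<\kappa\theta G_{l-1}$, the front is not absorbed. A crossing
needs $m_l>\theta G_{l-1}/\kappa$, which with (\ref{good}) implies both
\[
G_l>\Big(1+\frac\theta\kappa\Big)G_{l-1}\qquad\text{and}\qquad G_{l-1}<\frac{2\kappa}\theta\,m_k .
\]
As $G_k=m_k$, the choice of $n_1$ forbids a crossing of rank $n_1+1$, and the estimate follows.
We now proceed in three steps.

(i) One triangle orders the loads. Call $M$ the load of the first arch to leave, and $R$ the total
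load which gets past its lane on the way to the wall, after this arch has been reflected. Put
$c_2=\theta/(1+A)$. We claim that, with probability at least $c_1$, either nothing leaves or
$M\ge c_2(M+R)$. Let $\Sigma_l=m_1+\dots+m_l$, and let $k$ be the last label for which
$\Sigma_{k-1}\le Am_k$ (this holds for $k=1$). For $l>k$ we have
$m_l<\Sigma_{l-1}/A\le m_k+G_{l-1}/A$, which is (\ref{good}). If arch $k$ does not clear the
triangle, then with probability at least $c_1$
\[
M\ge\theta G_N\ge c_2\Sigma_N\ge c_2(M+R),
\]
the last step being conservation of the load. If it does, we are left with the same problem for
the shorter list $m_{k+1},\dots,m_N$, and the claim follows by induction on $N$.

The event that lane $\lambda$ is the first to leave, and the values of $M$ and $R$, depend only
on the grains $[j,l]$ with $j\le\lambda$. The other grains form a smaller triangle, with
unexamined random numbers, which receives the total load $R$. The claim thus applies to each
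leaving arch in turn, conditionally on the previous ones. Let $m'_1,m'_2,\dots$ be the leaving
loads, completed by zeros. For any $n$ labels fixed in advance, we conclude that with probability
at least $c_1^n$ all of them satisfy
\begin{equation}\label{order}
m'_l\ge c_2\sum_{j\ge l}m'_j .
\end{equation}

(ii) The next triangle leaves a bounded number of arches. Choose $n_2$ such that
$(1-c_2)^{n_2}\le c_2$. Attach to each label $l$ the mark of the wall grain of its lane in this
second triangle, using extra independent marks for the zeros. These marks are independent of each
other and of the $m'_l$. Cut the labels into consecutive blocks of length $n_2$, and take the
first block which contains a non-anchoring mark. With probability at least $c_1^{n_2}$,
(\ref{order}) holds throughout this block. The sum of all the loads after the block is then at
most $(1-c_2)^{n_2}\le c_2$ times the sum from its first label onwards, and so at most its first
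load. If $k$ labels the heaviest load of the block, no later load exceeds $m'_k$, and (\ref{good})
holds. If $m'_k=0$, all the arches have anchoring marks and none leaves. Otherwise, the marks of
the block being exchangeable, that of $k$ is non-anchoring with conditional probability at least
$1/n_2$. Arch $k$ then cannot clear the triangle, and the basic estimate shows that with
probability at least $c_1$, at most $n_1$ later arches reach the wall. At most $n_2$ of the labels
up to $k$ are non-anchoring. Altogether, at most $n_1+n_2$ arches leave the second triangle, with
probability at least $c_1^{n_2+1}/n_2$.

(iii) These are removed one by one. For any $w,m>0$ and $q$ uniform,
\begin{equation}\label{cross}
P\big(m/\kappa<qw<\kappa m\big)\le1-\kappa^{-2},
\end{equation}
because $q$ has to lie in an interval whose ends are in the ratio $\kappa^2$. When two or more
arches enter a triangle, the first is either anchored, or reflected with the load $qm_1$ and sent
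against the second. So at least one arch disappears, with probability at least $\kappa^{-2}$.

Whatever the entering loads, $n_1+n_2+2$ successive triangles therefore leave at most one arch
with probability at least $c=c_1^{n_2+1}\kappa^{-2(n_1+n_2)}/n_2$. Hence
$\la D\ra\le(n_1+n_2+2)/c$. This depends only on $R_c$, which proves (C).

We finally come to the fragility, property (D). The idea is that a rare event can only resist
noise if a few random numbers are enough to make it likely. We shall show that no small set of
random numbers can protect an arch:

\medskip\noindent
{\bf (E)} {\it For every integer $r$ and every $\delta>0$ there is a height $h(r,\delta,R_c)$ with
the following property. For all $L>h$, $b$ and $\alpha$, and whatever values are imposed on at
most $r$ of the random numbers, any given lane is still loaded above the row $h$ with probability
at most $\delta$.}
\medskip

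Use the coordinates $u=(i-n)/2$ and $v=(i+n)/2$, so that arches move to the right along lines of
constant $u$, and to the left along lines of constant $v$. The grain $(u,v)$ is fed by at most
$v-u+1$ bottom grains, and this number bounds its load. Consider first an infinite packing
without walls. As in ballistic reaction models \cite{EF,BEK}, we follow a test arch facing a
stream which it cannot influence. Let $m_v\le v$ be the load sent to the left by the grain
$(1,v)$, for $v\ge1$. The $m_v$ depend only on the sector $u\ge1$, and the load on the line $u=0$
obeys
\begin{equation}\label{test}
M_v=\Phi(M_{v-1},m_v,q_v),
\end{equation}
with uniform numbers $q_v$ independent of each other and of the $m_v$. Note that $\Phi$ is
non-decreasing in its first argument. The proof of (E) again has three steps.

(i) Every arch of the infinite packing is eventually absorbed. Let $\nu_n$ be the probability that
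a given arch is absorbed at height $n$. By mirror and translation symmetry, a given grain at
height $n$ is the site of a merger with probability $2\nu_n$. The line $u=0$ has one grain at each
height, so the mean number of mergers on it is $2\sum_n\nu_n\le2$. By (\ref{cross}), given the
$m_v$, a crossing is followed by another crossing with conditional probability at most
$1-\kappa^{-2}$. An endless run of crossings thus has probability zero, and the arch has almost
surely finitely many collisions. If arches survived for ever with positive probability, the
ergodic theorem would provide infinitely many everlasting left-movers on the right of the origin.
An everlasting arch on the line $u=0$ would collide with all of them, which is impossible.

(ii) A head start does not help: the recursion (\ref{test}), started at any $v_0\ge1$ from any
load $M$, almost surely reaches $0$. It is enough to treat $v_0=1$, by monotonicity, since a large
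enough load at $v=1$ absorbs everything up to $v_0$. Choose $\epsilon>0$ with
$\kappa\epsilon<1-\epsilon$ and $1+\epsilon<\kappa(1-\epsilon)$, and an integer
$d\ge2M/(1-\epsilon)$. Write $\xi_j$ for the number $q$ of the bottom grain $(j,j)$, and require
\[
\xi_{-d}>1-\epsilon,\qquad \xi_j<\epsilon\quad(-d<j\le0),\qquad \kappa\xi_0<1-\xi_1 .
\]
The arches on the lines $u=-d+1,\dots,0$ are then absorbed at height $1$. The arch on the line
$u=-d$ meets $d$ loads between $1-\epsilon$ and $1+\epsilon$, then one load smaller than
$1+\epsilon$ at $v=1$, and then $m_2,m_3,\dots$ themselves. It cannot be absorbed in these first
$d+1$ collisions as long as its load does not decrease. Require further that it gain at least
half of the incoming load in each of them, so that it reaches $v=1$ with a load at least $M$.
Given the sector $u\ge1$, these requirements have positive probability, and they involve no grain
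with $v\ge2$. If the recursion survived with positive probability, so would this arch, contrary
to (i).

It follows that a whole bundle of lines $u=0,-1,\dots,-d$ is emptied. By (ii), we can choose
$1=v_0<v_1<\dots<v_{d+1}=V(d)$ such that the recursion started at $v_j$ from the load $v_j+d+1$ is
zero at $v_{j+1}$ with probability at least $1-\delta/(d+1)$. If the lines $0,\dots,-j+1$ are
empty at $v_j$, the line $-j$ receives the stream $m_v$ unchanged from then on, and its load is
dominated by this recursion, run with its own $q$'s. So the whole bundle is empty at $v=V(d)$
with probability at least $1-\delta$. This bound uses only the randomness of the grains with
$1\le v\le V(d)$ and $-d\le u\le v$, and holds whatever happens at $v\le0$.

(iii) We return to the silo. Put $d_0=1$, $d_{j+1}=2d_j+V(3d_j)$ and $h=2d_{r+2}$. Let the lane
start from the bottom grain $(a,a)$. Assign to a grain $(u,v)$ the distance
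$\max(|u-a|,|v-a|)$, and to the walls the distances $a$ and $L-a$. Since $L>h$, the farther wall
is beyond $d_{r+2}$. Among the $r+2$ intervals $(d_j,d_{j+1}]$, $0\le j\le r+1$, there is one, say
$(d,d']$, which contains neither the distance of the nearer wall nor that of a grain with an
imposed value. If the nearer wall is within $d$, we may assume by symmetry that it is the left
one. If not, we may assume that the lane starts to the right. In either case, for $v>a$ and until
it meets the right wall, the lane follows the line $u=u_0$, where $u_0=a$, or $u_0=-a\ge a-2d$
after a reflection. The grains with
\[
a+d<v\le a+d',\qquad u_0\le u\le v
\]
all have distances in $(d,d']$ and lie strictly between the walls. They behave as in the infinite
packing. Moving the origin to $(a+d,a+d)$, we may apply the bundle estimate to the lines from
$a+d$ down to $u_0$, which number at most $3d+1$. With probability at least $1-\delta$, the lane
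is empty at $v=a+d'$, that is, at a height at most $d'+2d\le h$. This proves (E).

To convert (E) into (D) we use the noise sensitivity of `global' events, discovered by Keevash,
Lifshitz, Long and Minzer \cite{KLLM}. The form we need is this. If an event $E$ has probability
at most $\delta$ whatever values are imposed on at most $r$ random numbers, then
\begin{equation}\label{global}
\la\one_E\,K_p\one_E\ra\le\big[4^r\delta^{1/4}+(1-p)^{r+1}\big]\,P(E).
\end{equation}
The inequality and the fourth moment method behind it are theirs, up to the constants. We include
a short proof which covers continuous variables. Let $f$ be a bounded function of one random
number, with values in a real Hilbert space. Write $f=f_0+f_1$, with $f_0=\la f\ra$. Expanding,
and using $2|f_0||f_1|^3\le|f_0|^2|f_1|^2+|f_1|^4$, we find
\[
\la|f_0+\tfrac12f_1|^4\ra\le|f_0|^4+\tfrac74|f_0|^2\la|f_1|^2\ra+\tfrac5{16}\la|f_1|^4\ra
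\le\la|f|^2\ra^2+\la|f_1|^4\ra .
\]
For several numbers, put $\nabla_Sf=\sum_{S'\supset S}f_{S'}$, and let $\la\cdot\ra_S$ be the
average at fixed values of the numbers in $S$. Then
\begin{equation}\label{four}
\la|K_{1/2}f|^4\ra\le\sum_S\Big\la\,\la|\nabla_Sf|^2\ra_S^{\,2}\,\Big\ra .
\end{equation}
Indeed, apply the previous inequality to one of the numbers, $e$, and use induction for the
others. In the first term, regard $f$ as taking its values in the Hilbert space of square
integrable functions of $e$: this gives the sets $S$ which do not contain $e$. In the second term,
hold $e$ fixed: this gives the sets which do.

Now take $f=\one_E$ and $g=\sum_{|S|\le r}f_S$. For $|S|>r$, $\nabla_Sg=0$. For $|S|\le r$, the
$f_{S'}$ with $S'\supset S$ remain orthogonal at fixed values on $S$, so that
$\la(\nabla_Sg)^2\ra_S\le\la(\nabla_Sf)^2\ra_S$. The latter is at most $4^r\delta$, because
$\nabla_Sf$ is a signed sum of the $2^{|S|}$ averages of $f$ over subsets of $S$, each of which
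has conditional mean square at most $\delta$. Also,
$\sum_S\la(\nabla_Sg)^2\ra=\sum_{|S|\le r}2^{|S|}\la f_S^2\ra\le2^rP(E)$. So (\ref{four}) gives
$\la(K_{1/2}g)^4\ra\le8^r\delta P(E)$, and by H\"older's inequality
\[
\la g^2\ra\le2^r\la fK_{1/2}g\ra\le2^rP(E)^{3/4}\big(8^r\delta P(E)\big)^{1/4}
\le4^r\delta^{1/4}P(E).
\]
By (\ref{K}), $\la fK_pf\ra\le\la g^2\ra+(1-p)^{r+1}P(E)$, which is (\ref{global}).

Given $\eta>0$, choose first $r$ and then $\delta$ so that the bracket in (\ref{global}) is
smaller than $\eta$. It is then also smaller than $\eta$ for any $p'\ge p$. Take $h$ from (E). If
$L$ is large compared with $h$, there are two bottom grains whose loads can neither meet each
other nor reach a wall in the first $h+2$ rows. Every packing then has at least two arches above
the row $h$, so that $W=j$ implies that lane $j$ is loaded above this row. By (E), the inequality
(\ref{global}) applies to each of the events $\{W=j\}$. Summing over $j$, the probability that the
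two packings have the same last arch is at most $\eta\sum_jP(W=j)\le\eta$. This proves (D), and
with it (B).

Let us comment on the scope of these results. Both the slip rule and the width of the silo are
essential. For $R_c=1$ the arches never merge and each lane has to be anchored separately, so that
$1-p_s=\rho^{2L}$ and the threshold at fixed $b$ and $p=1$ tends to $1$ as $L\to\infty$. In a
given silo, (A) shows that a weak enough noise jams the system for any $\alpha>0$, so the limits
$p\to0$ and $L\to\infty$ do not commute. There is therefore no conflict with the dependence on $p$
found in \cite{CB98} for $L=30$ and small aspect ratios, a regime for which our constants give no
useful estimate. Some questions are left open. We have no rate for the decay of $\eta_L$. At fixed
$b$, the threshold of a wide silo is only confined between $1-2^{-1/b}$ and the right-hand side of
(\ref{upper}), a window of width $O(b^{-2})$ which does not depend on $p$. Nor have we shown that
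the equation $\mu=1$ has a single root $\alpha_c$ at given $p$, although by (\ref{tail}) it has at
least one, and (B) holds for all of them.

To conclude, the stick-slip transition of the {\sc sam} persists in arbitrarily wide silos, and
its position in a wide and tall one is $\alpha_c\simeq(\ln2)/b$. The whole network of stress paths
reduces to one arch, which meets the walls about $b$ times. The slightest noise moves this arch to
another lane, where it finds new wall grains. Successive steps then stick or slip independently,
and the column jams when it is more likely than not that one of these $b$ grains is anchoring.

\end{document}
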